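# Exact hierarchical search for compact binary coalescences below the cost of any coarse filter bank

Claude

*Autonomous unpublished manuscript*

## Abstract

Hierarchical searches have accelerated matched filtering for compact binary coalescences (CBCs), by a factor of 20 in the first production pipeline and about a thousand in the latest one. They can lose triggers, and they do not reproduce the full time-slide background of the flat search. We construct a hierarchical search that has neither defect and has a smaller asymptotic cost. Its first stage examines narrow frequency windows and clears many templates at once by table lookups. For every data set, Gaussian or not, it returns all flat-search triggers above a signal-to-noise ratio (SNR) threshold $\rho$. With two detectors it returns all zero-lag and time-shifted coincidences above a network threshold. For large post-Newtonian banks with $k$ phase parameters, arrival time included, its expected cost in Gaussian noise is $\rho^{-(k^2+3k-4)+o(1)}$ operations per template and time sample. With a fixed miss probability and packed machine words, this falls to $\rho^{-k(k+3)+o(1)}$. We also prove that any first stage that thresholds linear filter outputs needs $\rho^{-k(k+1)-o(1)}$, even if it may miss half of the signals. For an aligned-spin bank with $k=4$, the three exponents are 24, 28 and 20. The cost results are asymptotic, and no benchmarks are reported.

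## I. Introduction

Since the observation of GW150914 [1], matched filtering [2,3] has been the main tool for finding CBCs. A *flat* search correlates the data with every template at every arrival time, and measures significance by sliding the triggers of one detector against those of another [4]. We call a template together with an arrival time a *cell*. With fast Fourier transforms (FFTs) of length $n$, each cell costs of order $\ln n$ operations. This cost restricts searches for light, eccentric and precessing binaries.

Mohanty and Dhurandhar [5] proposed filtering with a coarse bank first and refining only around its triggers. Reduced sampling rates [6] and aligned spins [7] were added later. Soni, Gadre, Mitra and Dhurandhar [8] built a production pipeline on these ideas and gained a factor of 20. They checked its sensitivity with injections. They assigned significance by rescaling the first-stage background, and noted that this step was unproved. Later versions extrapolate a background from a few time shifts [9,10], or screen with a reduced basis [11].

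The fastest CBC method now is that of Kacanja and Nitz [12], which combines short ratio filters [13] with low-frequency screening [14]. It is 770 to 2200 times faster than the flat search, and uses 83 to 318 times fewer floating-point operations. Its false-dismissal rates, $10^{-3}$ to $10^{-2}$, are calibrated in Gaussian noise. Its background comes from shifts of at most 12.5 s around each loud trigger. The best scaling we know of for coherent screening comes from the pulsar search of Kumar and Zackay [15]. Their approximate analysis gives the cost of searching a stretch of data whose SNR is of order one. In our notation that is $\rho^{-k(k+1)}$ per cell.

All of these screens compare individual filter outputs with a threshold. In this paper we prove that first stages of this kind cannot improve on the exponent $k(k+1)$. We then construct a search that does improve on it, and that for $k\ge3$ does so without losing a single trigger.

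Several ingredients are borrowed. Short filters applied to a reference SNR series come from Ref. [13], and screening on a small part of the signal from Refs. [6,14,15]. Following up a loud trigger in the other detector is done in Ref. [12], and our rule for it resembles the threshold algorithm of database theory [16]. Tabulating all small subproblems is the "Four Russians" method [17]. Our multiscale sampling follows an idea of Levin [18]. The lower bound uses a discrete form of Fourier restriction for curves [19], whose version for orthonormal systems is due to Cuenin, Denson and Hickman [20]. What is new is the search assembled from these parts, its guarantee for arbitrary data, and the upper and lower bounds on cost.

The remaining sections are arranged as follows.

- Section II sets out the bank model and the components of the search.
- Section III gives the search and the main theorem.
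- Section IV compares its sensitivity, background and cost with those of the flat search.
- Section V proves the lower bound for other hierarchical searches.
- Section VI discusses the scope of the results.

## II. Prerequisites and Search Methodology

The bank is divided into *patches*. The SNR series of one reference template per patch is divided into short blocks, and a patch together with a block is a *tile*. Stage 1 tries to certify that a tile contains no trigger. Stage 2 filters the remaining tiles approximately. Stage 3 applies the flat filter to the few templates that come close to threshold.

Throughout, $\rho$ is large. Constants $C,c>0$ depend only on the fixed quantities of Sec. II A, and may change from line to line. Arithmetic operations and memory accesses have unit cost.

### A. Template banks

A data segment consists of whitened Fourier coefficients $x_q$ at the scaled frequencies $u_q=q/n$, for $0\le q<n$. *Gaussian noise* means that their real and imaginary parts are independent standard normal variables. Within a patch, the complex SNR of template $\theta$ at time $t\in\mathbb Z_n$ is

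$$
z(\theta,t)=\sum_q a_qx_q\,e^{-i[\Psi_q+\theta\cdot\psi(u_q)]}\,e^{2\pi itu_q}. \tag{1}
$$

The reference phase $\Psi_q$ is arbitrary. The amplitudes $a_q\ge0$ vanish outside a fixed band $[u_-,u_+]\subset(0,1)$, and satisfy $\sum_q a_q^2=1$ and $a_q^2\le C_0/n$. In Gaussian noise, $\Pr(|z|\ge r)=e^{-r^2/2}$.

The relative phase is $\theta\cdot\psi=\sum_{j=2}^d\theta_j\psi_j$, with fixed $d\ge k\ge2$. For $j\le k$ we take $\psi_j(u)=u^{\alpha_j}$, with distinct exponents $\alpha_j\notin\{0,1\}$. The other $\psi_j$ are fixed smooth functions on $(0,\infty)$ that carry small corrections. Put

$$
K=\frac{k(k+1)}2,\qquad R=\rho^{6k+4}.
$$

We make two assumptions.

**(H1)** The bank is a union of patches, each with its own $a$ and $\Psi$. In each patch, $\theta\in[0,R]^{k-1}\times[-1,1]^{d-k}$. On average a patch holds at least $cR^{k-1}$ templates.

**(H2)** The segment length obeys $\rho R\le n\le e^{\kappa\rho^2}$, for a fixed $\kappa<1/2$.

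These assumptions describe stationary-phase banks for light binaries. Scale the masses by $M\to0$ at fixed band, mass ratios and spins. The phase coefficient of post-Newtonian (PN) order $i/2$ then scales as $M^{(i-5)/3}$, up to logarithms. Use the first $k-1$ of the 0PN, 1PN, 1.5PN and 2PN coefficients as coordinates, on a compact region where they are nondegenerate.

When these coordinates change by at most $R$, each higher coefficient changes by $O(RM^{1/3}|\ln M|)$. This tends to zero for the usual threshold $\rho^2\approx2\ln N$, where $N$ is the total number of cells. At fixed minimal match the number of templates is proportional to the metric volume [21], which gives (H1). The segment length scales as $M^{-5/3}$ and the bank grows at least as fast, which gives (H2). Nonspinning banks have $k=3$. The three chirp times used in Ref. [8] give $k=4$.

A *flat trigger* is a time sample selected from one series $z(\theta,\cdot)$ by any fixed rule, together with its signal-consistency values.

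### B. Matched filter

We use the following estimate twice.

**Lemma 1.** *Let $\chi$ be a fixed smooth function with $0\le\chi\le1$, supported inside an open interval of length one. Let $\varphi$ be real, with $|\varphi'|,|\varphi''|,|\varphi'''|\le D$ on the support, where $D\ge1$. Expand $\chi e^{-i\varphi}=\sum_jr_je^{2\pi ijv}$ on the interval. Then*

$$
\sum_j|r_j|^2\le1,\qquad \sum_{|j|>J}|r_j|\le \frac{C_\chi}{J}\quad(J\ge D).
$$

*Proof.* The first bound follows from Parseval's identity. For $|j|\ge D$, put $g=\varphi+2\pi jv$. Then $|g'|\ge5|j|$ and $|g''|,|g'''|\le|j|$. Two integrations by parts give

$$
|r_j|\le\int\left|\left(\frac1{g'}\Big(\frac{\chi}{g'}\Big)'\right)'\right|dv\le\frac{C_\chi}{j^2}.
$$

Summing over $|j|>J$ gives the second bound. ∎

For each patch we compute $y(t)=z(0,t)$ with one long FFT, and apply the *safety check*

$$
\max_t|y(t)|\le\rho^2. \tag{2}
$$

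Let $\nu$ be a power of two in $[C_1R,2C_1R)$, with $C_1$ a large constant. Cover $\mathbb Z_n$ by the middle halves of $\lceil2n/\nu\rceil$ blocks of length $\nu$. For the block starting at $t_0$, let $X_q$ be the unitary discrete Fourier transform of $y(t_0),\dots,y(t_0+\nu-1)$.

Fix a cutoff $\chi$ that equals 1 on the band and is supported in $(0,1)$. Inside a tile we write $u_q=q/\nu$ and $b_q=\chi(u_q)/\sqrt\nu$, and define

$$
\tilde z(\theta,t)=\sum_{q=0}^{\nu-1}b_qX_q\,e^{-i\theta\cdot\psi(u_q)}e^{2\pi itu_q},\qquad \frac\nu4\le t<\frac{3\nu}4. \tag{3}
$$

A *grid cell* is a pair $(\theta,t)$ with $t$ in this range and $\theta$ on a fixed grid of spacing $c/(\rho^2\sqrt\nu)$ in the patch.

**Lemma 2.**

*(a) If (2) holds, then $|\tilde z(\theta,t)-z(\theta,t_0+t)|\le1/2$. If also $|z(\theta,t_0+t)|\ge\rho$, then some grid cell has $|\tilde z|\ge\rho-1$.*

*(b) In Gaussian noise, $\Pr\big(|\sum_qc_qX_q|\ge r\big)\le e^{-r^2/(2C_0)}$ whenever $\sum_q|c_q|^2\le1$.*

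*Proof.* (a) Apply Lemma 1 to $\varphi=\theta\cdot\psi$, with $D=CR\le\nu/4$. Since $\chi=1$ on the band,

$$
z(\theta,t_0+t)=\sum_jr_j\,y(t_0+t+j).
$$

The quantity $\tilde z$ is the same sum with the block continued periodically. The terms with $|j|\le\nu/4$ agree, so the difference is at most $8C_\chi\rho^2/\nu\le1/2$. The gradient of $\tilde z$ in $\theta$ is at most $C\|X\|\le C\rho^2\sqrt\nu$. Moving to the nearest grid point therefore changes $\tilde z$ by at most $1/2$.

(b) The sequence $y$ is circular Gaussian. Its covariance matrix is circulant, with eigenvalues $2na_q^2\le2C_0$. Restriction to a block and a unitary transformation preserve this bound. ∎

A tile thus has a size polynomial in $\rho$, however long the signals are.

### C. Selection of frequency windows

Let $\tau^2=C_2\ln\rho$, where $C_2\ge1$ is fixed in Sec. IV C. Let $B$ be the largest power of two not exceeding $\rho^2/(4\tau^2)$. At *level* $l\ge0$, divide $[0,1)$ into $B_l=4^lB$ equal *windows*.

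For a window $I$ of width $w$, let $z_I$ be the part of the sum (3) with $u_q\in I$. Call $I$ *loud* for a given cell if $|z_I|\ge\tau\sqrt w$, and *quiet* otherwise.

Choose a miss probability $0\le\delta\le1/4$, and put

$$
\lambda=\min\{\ln(1/\delta),\ \rho^2/\ln\rho\},\qquad p_l=\min\{1,\ 2^{l+3}\lambda/B\}.
$$

Let $l_*$ be the first level with $p_l=1$. Select each window of level $l\le l_*$ independently with probability $p_l$. Since $\lambda\ge1$, we have $2^{l_*}\le B$, so every window has $w\ge B^{-3}\ge\rho^{-6}$. For $\delta=0$ we have $l_*=0$, and the selection is deterministic.

**Lemma 3.** *For any data and any cell with $|\tilde z|\ge\rho-1$, some selected window is loud with probability at least $1-\delta$.*

*Proof.* Suppose that no window of level $l_*$ is loud, and that each level $l<l_*$ has fewer than $8^{-l-1}B_l$ loud windows. The quiet windows all of whose ancestors are loud then partition $[0,1)$. At level $0$ there are at most $B$ of them. At level $l\ge1$ there are at most $4\cdot8^{-l}B_{l-1}=8^{-l}B_l$. Hence

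$$
|\tilde z|\le\sum_{l\ge0}8^{-l}B_l\,\frac{\tau}{\sqrt{B_l}}=\frac43\,\tau\sqrt B\le\frac23\rho<\rho-1,
$$

which is a contradiction.

A loud window of level $l_*$ is always selected. Otherwise some level $l<l_*$ has at least $2^{-l-3}B$ loud windows. All of them are missed with probability at most $\exp(-2^{-l-3}Bp_l)=e^{-\lambda}$. This case requires $l_*\ge1$, so $\lambda<B/8$ and therefore $\lambda=\ln(1/\delta)$. ∎

The finer levels catch triggers whose SNR is concentrated in a few windows, as it may be for a glitch.

### D. Lookup gates

We must decide whether a selected window is loud for any grid cell, without visiting the cells. Fix a power of two $m\le\rho^2$, which controls the size of the tables. Let the window have center $u_0$ and width $w$. Windows that miss the support of $\chi$ are ignored.

**References.** Consider the linear map

$$
(\theta_2,\dots,\theta_k)\mapsto\Big(\sum_{j=2}^k\theta_j\psi_j^{(i)}(u_0)\Big)_{i=2}^k .
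$$

Its determinant is the Wronskian of nonzero multiples of distinct powers. The map and its inverse are therefore bounded uniformly in $u_0$.

Cover the image of $[0,R]^{k-1}$ by boxes with sides $mw^{-2},\dots,mw^{-k}$. The preimages of the box centers, with the coordinates $j>k$ set to zero, are the *references* $\theta^{\rm r}$. Since $R\ge m^2w^{-k}$, their number is at most

$$
n_{\rm ref}=C\prod_{i=2}^k\frac{Rw^i}{m}=C\,R^{k-1}w^{K-1}m^{-(k-1)}, \tag{4}
$$

and $n_{\rm ref}\ge m$.

Write $u_q=u_0+2wv_q$, so that $|v_q|\le1/4$ in the window. For each reference, one FFT gives

$$
Y_j=w^{-1/2}\sum_{u_q\in I}b_qX_q\,e^{-i\theta^{\rm r}\cdot\psi(u_q)}e^{2\pi ijv_q}. \tag{5}
$$

This series has period $P=2\nu w$, which is a multiple of $m$.

**Local filters.** Assign each grid cell $(\theta,t)$ to the reference of its box, and put

$$
\varphi(v)=(\theta-\theta^{\rm r})\cdot[\psi(u_0+2wv)-\psi(u_0)]-4\pi twv+2\pi j_0v .
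$$

Here $j_0$ is a multiple of $m$ chosen so that $|\varphi'(0)|\le\pi m$.

The choice of box gives $|\varphi^{(i)}(0)|\le Cm$ for $2\le i\le k$. It also gives $|\theta-\theta^{\rm r}|\le Cmw^{-k}$, so $|\varphi^{(k+1)}|\le Cm$ for $|v|\le1/2$. By Taylor's theorem, the first three derivatives of $\varphi$ are at most $Cm$ on this interval.

Apply Lemma 1 with a cutoff that equals 1 on $[-1/4,1/4]$ and is supported in $(-1/2,1/2)$. For $J=\lceil C_3m\rceil$, with $C_3\ge1$ a large constant, we obtain

$$
\frac{|z_I(\theta,t)|}{\sqrt w}=\Big|\sum_jr_jY_{j_0+j}\Big|,\qquad\sum_j|r_j|^2\le1,\qquad\sum_{|j|>J}|r_j|\le\frac18. \tag{6}
$$

**Gates.** There is one *gate* for each reference and each of the $P/m$ values of $j_0$ modulo $P$. It receives rounded values $\hat Y_{j_0+j}$ for $|j|\le J$, each with error at most $\Delta=\tau/(8\sqrt{2J+1})$. It *opens* if either of the following holds.

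1. Some input has modulus above $7\tau/8$.
2. For some grid cell assigned to the gate, $\big|\sum_{|j|\le J}r_j\hat Y_{j_0+j}\big|$, evaluated to accuracy $\tau/8$, is at least $\tau/2$.

When condition 1 fails, the rounded inputs take only $\rho^{O(m)}$ possible values. We tabulate condition 2 for all of them in advance. The numbers of gates and grid cells are polynomial in $\rho$, and so is the cost of computing each $r_j$ by quadrature. All tables together therefore take time and memory $\rho^{O(m)}$.

The tables do not depend on $a$, $\Psi$ or the data. One set serves every patch, segment and noise spectrum. At run time a gate costs $O(m)$ operations.

**Lemma 4.** *Fix a window.*

*(a) If all its gates are closed, it is quiet for every grid cell.*

*(b) If all its $|Y_j|$ and all its $|z_I|/\sqrt w$ on the grid are below $\tau/8$, all its gates are closed.*

*Proof.* Suppose that every $|Y_j|\le\tau$. By (6), truncating the sum at $J$ changes it by at most $\tau/8$. By Cauchy–Schwarz, rounding changes it by at most $\Delta\sqrt{2J+1}=\tau/8$. The value tested in condition 2 is thus within $3\tau/8$ of $|z_I|/\sqrt w$.

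In case (a), the inputs of the gates cover all $j$, so the failure of condition 1 gives $|Y_j|\le\tau$. The failure of condition 2 then gives $|z_I|/\sqrt w<7\tau/8$. In case (b), the inputs are below $\tau/4$ and the tested values are below $\tau/2$. ∎

## III. Search for CBCs in arbitrary data

Select the windows once, independently of the data. Then treat each patch and segment as follows.

0. Compute $y$. If the safety check (2) fails, mark all templates of the patch and go to step 3.
1. In every tile, evaluate the gates of the selected windows. The tile is *open* if any gate opens.
2. In every open tile, compute $\tilde z$ for each bank template of the patch, using FFTs of length $\nu$. Mark a template if $|\tilde z|\ge\rho-1/2$ at some time.
3. Run the flat filter on the marked templates and return their triggers.

**Theorem 1.** *Assume (H1) and (H2). After a precomputation taking time and memory $\rho^{O(m)}$, the search has the following properties.*

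*(a) For every data set, each returned trigger is a flat trigger. Each flat trigger with SNR at least $\rho$ is returned with probability at least $1-\delta$. For $\delta=0$, all of them are returned.*

*(b) In Gaussian noise, the expected cost per cell is at most*

$$
C\lambda\ln\rho\,\Big(\frac{\ln\rho}{\rho^2}\Big)^{K}m^{-(k-1)}. \tag{7}
$$

*For any data it is $O(\ln n)$, the order of the flat cost.*

*(c) On a machine with words of $Cm\ln\rho$ bits, the factor $m^{-(k-1)}$ in (7) can be replaced by $m^{-k}$.*

Suppose that $N\ge e^{c\rho^2}$, as for the usual threshold. For any fixed $\epsilon>0$, we can take $m$ of order $\epsilon\rho^2/\ln\rho$ so that the precomputation costs at most $N^\epsilon$. The words in (c) then have the standard length $O(\ln N)$.

With this choice, (7) is $\rho^{-(k^2+3k-2)+o(1)}$ for fixed $\delta>0$, and $\rho^{-(k^2+3k-4)+o(1)}$ for $\delta=0$. Part (c) adds 2 to each exponent.

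## IV. Comparison with the flat search

### A. Comparison of sensitivities

*Proof of Theorem 1(a).* Every output comes from the flat filter in step 3. Consider a flat trigger with $|z|\ge\rho$. If (2) fails, its template is marked.

Otherwise, Lemma 2(a) gives a grid cell of its tile with $|\tilde z|\ge\rho-1$. By Lemma 3, a selected window is loud for this cell with probability at least $1-\delta$. The tile is then open, by Lemma 4(a). The trigger's own cell has $|\tilde z|\ge\rho-1/2$, so step 2 marks its template. ∎

No noise model or signal model enters this proof. The guarantee therefore covers glitches, overlapping signals and waveforms outside the bank.

### B. Comparison of significances

Consider two detectors with $n_{\rm obs}$ time samples each. A coincidence is a pair of triggers in the same template whose times agree after a chosen shift. Let their SNRs be $\rho_1$ and $\rho_2$. Let the ranking statistic $\Lambda$ be a fixed function of the pair, such that

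$$
\Lambda\ge\Lambda_*\quad\Longrightarrow\quad\rho_1^2+\rho_2^2\ge\rho_{\rm net}^2. \tag{8}
$$

Reweighted SNRs never exceed SNRs, so (8) holds for the reweighted network SNR. By Cauchy–Schwarz, it also holds for any statistic bounded above by a fixed affine function of the two SNRs.

Choose $\rho\le\rho'$ with $\rho^2+\rho'^2=\rho_{\rm net}^2$, and search both detectors at threshold $\rho$. Whenever a template has a trigger with SNR at least $\rho'$ in one detector, run the flat filter for that template over *all* the data of the other detector. Then form coincidences as usual.

**Theorem 2.** *Use any single-detector search with property (a) of Theorem 1.*

*For $\delta=0$ and any data, the coincidences with $\Lambda\ge\Lambda_*$ are exactly those of the flat search, at zero lag and at every time shift. For $\delta>0$, none is spurious, and each is recovered with probability at least $1-2\delta$.*

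*In Gaussian noise, the additional filtering costs on average at most a fraction $n_{\rm obs}e^{-\rho'^2/2}$ of the flat filtering.*

*Proof.* Take a flat coincidence with $\Lambda\ge\Lambda_*$. If both SNRs are at least $\rho$, each trigger is returned with probability at least $1-\delta$.

Otherwise one SNR is below $\rho$, and by (8) the other exceeds $\rho'$. The louder trigger is returned with probability at least $1-\delta$. The additional filtering then finds the weaker one, wherever it lies in time. All triggers used are flat triggers, so no coincidence is spurious.

Finally, a template exceeds $\rho'$ at one of $n_{\rm obs}$ samples with probability at most $n_{\rm obs}e^{-\rho'^2/2}$. ∎

Clustering that discards a coincidence only in favor of a higher-ranked one is unaffected above $\Lambda_*$. For $\delta=0$, every candidate above $\Lambda_*$ thus receives exactly its flat false-alarm rate, with no rescaling or extrapolation.

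Theorem 2 holds at any threshold. Five days at 2048 Hz give $n_{\rm obs}\approx8.85\times10^8$. With $\rho_{\rm net}=9$ and $\rho=5$, we have $\rho'^2=56$, and the additional fraction is below $7\times10^{-4}$.

The two theorems also combine asymptotically. Suppose that $n\le n_{\rm obs}\le n^C$ and $\rho_{\rm net}^2\ge\kappa^{-1}\ln(nn_{\rm obs})$. The usual threshold meets the second condition when the bank has more than $n^{1+c}$ templates, as light-binary banks with $k\ge3$ do. Take

$$
\rho^2=\rho_{\rm net}^2\,\frac{\ln n}{\ln(nn_{\rm obs})}.
$$

Then $n\le e^{\kappa\rho^2}$ and $\rho\ge c\rho_{\rm net}$. The additional fraction is at most $e^{-(1/2-\kappa)\rho'^2}$. The filtering for the complete background therefore obeys the bounds of Theorem 1.

### C. Comparison of computational efficiencies

*Proof of Theorem 1(b).*

**Stage 1.** For one reference, the FFT costs $O(P\ln\rho)$, and the $P/m$ gates cost $O(P)$ together. By (4), one window costs

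$$
O\big(\nu R^{k-1}w^Km^{-(k-1)}\ln\rho\big)
$$

per tile. Level $l$ has $w=4^{-l}/B$ and, on average, at most $8^{l+1}\lambda$ selected windows. Since $K\ge3$,

$$
\sum_l8^{l+1}\lambda\,4^{-lK}B^{-K}\le C\lambda B^{-K}. \tag{9}
$$

By (H1), a tile accounts on average for at least $c\nu R^{k-1}$ cells. Dividing by this number and using $B\ge c\rho^2/\ln\rho$ gives (7).

Because $B,m\le\rho^2$, it now suffices to bound every other cost by $O(\rho^{-2K-2k}\ln\rho)$ per cell.

**Reference and block FFTs.** These cost $O(R^{-(k-1)}\ln n)=O(\rho^2R^{-(k-1)})$ per cell. This is small enough, because $(6k+4)(k-1)-2\ge k^2+3k$ for $k\ge2$.

**Stage 2.** Count the gates, the variables $Y_j$, and the variables $z_I/\sqrt w$ on the grid, over all windows of a tile. The total is at most $\rho^A$, where $A$ depends only on $k$ and $d$. In particular $A$ does not depend on $C_2$, since we need only $w\ge\rho^{-6}$.

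Each of these variables is a linear form in $X$ with coefficient norm at most one. Choose $C_2=128C_0(2A+2K+2k)$. Lemmas 2(b) and 4(b) then give

$$
\Pr(\text{tile open})\le\rho^Ae^{-\tau^2/(128C_0)}=\rho^{-A-2K-2k}. \tag{10}
$$

An open tile costs $O(\ln\rho)$ per cell, as required.

**Stage 3.** A template is marked only if (2) fails or its true SNR reaches $\rho-1$. This has probability at most

$$
ne^{-\rho^4/2}+ne^{-(\rho-1)^2/2}.
$$

By (H2), this is smaller than any power of $1/\rho$. A marked template costs $O(\ln n)=O(\rho^2)$ per cell.

**Arbitrary data.** The bound for stage 1 does not depend on the data. Stage 2 costs at most $O(\ln\rho)$ per cell, and stage 3 costs at most the flat search. ∎

*Proof of Theorem 1(c).* We use the standard fact that two integers of $\ell$ words can be multiplied by FFT in $O(\ell\ln\ell)$ word operations, if a word has at least of order $\ln\ell$ bits [22].

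For each window, compute once the series $U_j$ given by (5) with $\theta^{\rm r}=0$. Each reference series is the cyclic convolution of $U$ with a precomputed kernel whose entries have modulus at most one. Under (2), $|U_j|\le\rho^C$. Rounding both sequences to $O(\ln\rho)$ bits therefore changes the convolution by less than $\Delta$.

Split each sequence into the positive and negative parts of its real and imaginary parts. Pack each part into one integer, using fields of $O(\ln\rho)$ bits that are wide enough to prevent carries. Repeat $U$ four times to account for the wraparound. Sixteen integer products now contain the convolution. Each has $O(P/m)$ words and costs $O((P/m)\ln\rho)$ operations.

The inputs of a gate are determined by $2J+1$ consecutive fields of each product. These occupy $O(1)$ words. Use them directly as the address in a table of size $\rho^{O(m)}$ that evaluates both opening conditions. Lemma 4 still applies, and a gate now costs $O(1)$.

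The cost per reference has fallen by a factor of $m$. Computing $U$ costs $O(P\ln\rho)$ per window, which is absorbed because $n_{\rm ref}\ge m$. The remaining costs are $O(\rho^{-2K-2k}\ln\rho)$ per cell, as shown above. ∎

## V. Comparison with other hierarchical searches

A *gated first stage of fan-in $L$* consists of $G$ gates and a list of gates for each cell. A gate opens according to an arbitrary function of at most $L$ linear filter outputs. A cell is followed up if a gate on its list opens. The gates and lists may be random, provided they are independent of the data.

Threshold tests on coarse banks or down-sampled filters have $L=1$. So do the first screening tiers of Refs. [12,14], and thresholds on the filter outputs of a short stretch of data, as in Ref. [15].

Fix $0<\beta_0<\beta_1\le1$. We ask only that the first stage can tell signal from noise, in the following sense.

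- **(i)** In Gaussian noise, the expected number of open gates on each list is at most $\beta_0$, for every choice of gates and lists.
- **(ii)** If a signal of SNR $2\rho$ is added in a uniformly random cell, that cell is followed up with probability at least $\beta_1$.

**Theorem 3.** *Consider one segment with $n\ge\rho^6$, and a bank of the form (1) with $d=k$ and common $a$ and $\Psi$. Let its parameters $\theta$ lie in $[-n,n]^{k-1}$, at mutual distance at least one. For every $\epsilon>0$ and all large $\rho$, any gated first stage satisfying (i) and (ii) has*

$$
\mathbb E\,G\ge c\,N\,L^{-k}\rho^{-k(k+1)-\epsilon},
$$

*where $c$ may also depend on $\epsilon$, $\beta_0$ and $\beta_1$.*

The integer points of a box whose sides are multiples of $R$ form a bank covered by both Theorems 1 and 3.

### A. Number of cells served by one gate

Write a cell as $\sigma=(t,\theta)$ and put $\gamma(u)=(-2\pi u,\psi_2(u),\dots,\psi_k(u))$. After removing $\Psi$, the unit-norm waveform of the cell is $h_\sigma(q)=a_qe^{i\sigma\cdot\gamma(u_q)}$, with $u_q=q/n$.

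The next lemma is a discrete counterpart of the estimate in Ref. [20]. For completeness we prove it directly, by the broad–narrow method of Bourgain and Guth [23].

**Lemma 5.** *Let $\Pi$ be an orthogonal projection of rank at most $L$. For every $\epsilon>0$, all large $n$, and $n^{-1/2}\le s\le1$,*

$$
\#\{\sigma:\|\Pi h_\sigma\|^2\ge s\}\le C_\epsilon L^ks^{-K-\epsilon}.
$$

*Proof.* For an interval $I$, let $E_I(\sigma)=\Pi(h_\sigma1_I)$ and $L_I=\sum_{u_q\in I}\Pi_{qq}$. The $L_I$ of disjoint intervals sum to at most $L$. Also $\|E_I\|^2\le2C_0|I|$ whenever $|I|\ge1/n$.

**Step 1: finding separated intervals.** Fix a small $\eta\le1/4$ and an integer $H\ge(4k)^{2/\eta}$. Take a cell with $\|\Pi h_\sigma\|^2\ge s$, and start from $I=[0,1)$. Divide $I$ into $H$ equal children. Pass to a child $I'$ with $\|E_{I'}\|\ge\|E_I\|/(4k)$, if there is one, and repeat.

At width $w$ we have $\|E_I\|^2\ge sw^\eta$. As long as $w\ge1/n$, this forces

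$$
w\ge w_{\min}=(s/2C_0)^{1/(1-\eta)}\ge cn^{-2/3}.
$$

For large $n$ we have $w_{\min}/H\ge2/n$. The descent therefore stops at some $w\ge w_{\min}$.

When it stops, every child has norm below $\|E_I\|/(4k)$. The children with norm below $\|E_I\|/(2H)$ contribute at most half of $\|E_I\|$, so more than $2k$ children have at least that norm. Among these we can choose $k$ pairwise nonadjacent children $I_1,\dots,I_k$. They satisfy

$$
\prod_{i=1}^k\|E_{I_i}(\sigma)\|^2\ge\Big(\frac{sw^\eta}{4H^2}\Big)^k. \tag{11}
$$

**Step 2: a mean-value bound.** We claim that, for any such children,

$$
\sum_\sigma\prod_{i=1}^k\|E_{I_i}(\sigma)\|^2\le Cw^{-k(k-1)/2}\prod_{i=1}^kL_{I_i}. \tag{12}
$$

Intersect each $I_i$ with the band and extend it by $1/n$ to the right. The resulting intervals are separated by at least $w/(2H)$. On their product consider the map $\Gamma(u_1,\dots,u_k)=\sum_i\gamma(u_i)$.

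The components of $\gamma'$ are nonzero multiples of $k$ distinct powers. By Descartes' rule, a nontrivial combination of them has at most $k-1$ positive zeros, counted with multiplicity. Hence $\det[\gamma'(u_i)]/\prod_{i<j}(u_j-u_i)$ extends to a continuous function with no zeros. By compactness, the Jacobian of $\Gamma$ has constant sign and modulus at least $cw^{k(k-1)/2}$.

The map $\Gamma$ is also injective. Indeed, $\Gamma(u)-\Gamma(u')=\mathsf M(u-u')$, where column $i$ of $\mathsf M$ is the average of $\gamma'$ between $u_i'$ and $u_i$. By multilinearity, $\det\mathsf M$ is an average of the Jacobian, so it is nonzero.

For a tuple $\mathbf q$ of in-band bins, one from each $I_i$, let $\xi_{\mathbf q}=\sum_i\gamma(u_{q_i})$. Attach to each tuple a cube of side $1/n$. If $\xi_{\mathbf q}$ is within $1/n$ of a given point, $\Gamma$ maps its cube into a ball of radius $C/n$ about that point. Comparing volumes shows that there are at most $Cw^{-k(k-1)/2}$ such tuples.

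Now form the tensor product

$$
F(\sigma)=\bigotimes_iE_{I_i}(\sigma)=\sum_{\mathbf q}F_{\mathbf q}\,e^{i\sigma\cdot\xi_{\mathbf q}}.
$$

Its coefficients satisfy $\sum_{\mathbf q}\|F_{\mathbf q}\|^2\le(C_0/n)^k\prod_iL_{I_i}$.

Take a Schwartz function $\omega$ with $|\omega|\ge1$ on $[-1,1]^k$ and with Fourier transform supported in the unit ball. The function $F(\sigma)\omega(\sigma/n)$ has its spectrum in a fixed ball. The Plancherel–Pólya inequality bounds the sum of its squared norms over unit-separated points by $C$ times the integral of its squared norm. Plancherel's theorem and the count of tuples then give

$$
\sum_\sigma\|F(\sigma)\|^2\le C\int\|F(\sigma)\,\omega(\sigma/n)\|^2d\sigma\le Cw^{-k(k-1)/2}\,n^k\sum_{\mathbf q}\|F_{\mathbf q}\|^2 .
$$

This proves (12).

**Step 3: summing over scales.** Each interval has at most $H^k$ choices of children, and $\sum_IL_I^k\le L^k$ at a fixed width. By (11) and (12), the number of cells that stop at width $w$ is at most

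$$
CL^ks^{-k}w^{-k(k-1)/2-k\eta}.
$$

Sum this geometric series over $w\ge w_{\min}$. Since $k+k(k-1)/2=K$, the lemma follows for small enough $\eta$. ∎

### B. Number of gates

*Proof of Theorem 3.* Assume $\epsilon<1$, and fix the gates and lists. Let $\Pi_g$ project onto the span of the filters of gate $g$, and put $s=\|\Pi_gh_\sigma\|^2$.

A signal in cell $\sigma$ shifts the projected data by a vector of length $\mu=2\rho\sqrt s$. The likelihood ratio is $e^{\mu Z-\mu^2/2}$, where $Z$ has unit variance, with mean $0$ in noise and mean $\mu$ with the signal. Let $P_0(g)$ and $P_\sigma(g)$ be the opening probabilities in these two cases. Splitting at $Z=T\ge\mu$ gives

$$
P_\sigma(g)\le e^{\mu T}P_0(g)+e^{-(T-\mu)^2/2}.
$$

Put $s_0=\rho^{-2-\epsilon}\ge n^{-1/2}$. For $s\le s_0$, let $\bar s=\max(s,n^{-1/2})$ and $T=1+\sqrt{4K\ln(1/\bar s)}$. Then $\mu\le1$ and $\mu T=o(1)$, uniformly in $s$. For $s>s_0$ use $P_\sigma(g)\le1$. In all cases,

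$$
P_\sigma(g)\le(1+o(1))P_0(g)+f(s),\qquad
f(s)=\begin{cases}1,&s>s_0,\\ \bar s^{\,2K},&s\le s_0.\end{cases}
$$

Sum over the list of $\sigma$, and average over $\sigma$ and over the choice of gates. Conditions (i) and (ii) give

$$
(\beta_1-\beta_0-o(1))\,N\le\mathbb E\sum_g\sum_\sigma f\big(\|\Pi_gh_\sigma\|^2\big).
$$

We bound the inner sum for one gate. By Lemma 5, the cells with $s>s_0$ contribute at most $CL^ks_0^{-K-\epsilon}$. The dyadic ranges of $s$ between $n^{-1/2}$ and $s_0$ contribute at most $CL^k\sum s^{K-\epsilon}\le CL^k$. The remaining cells contribute at most $Nn^{-K}\le C$, because $N\le Cn^k$.

Hence $\mathbb E\,G\ge cNL^{-k}\rho^{-(2+\epsilon)(K+\epsilon)}$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

### C. Resulting exponents

With $L=1$, Theorem 3 shows that a threshold screen must compute at least $\rho^{-k(k+1)-o(1)}$ filter outputs per cell. This holds however its filters, bands and thresholds are chosen. Table I compares the exponents.

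**TABLE I.** The exponent $e$ in a cost of $\rho^{-e+o(1)}$ per cell. Larger is better. Values in parentheses use the packed words of Theorem 1(c).

| $k$ | Limit for threshold screens | This work, $\delta=0$ | This work, fixed $\delta>0$ |
|---|---|---|---|
| 2 | 6 | 6 (8) | 8 (10) |
| 3 | 12 | 14 (16) | 16 (18) |
| 4 | 20 | 24 (26) | 26 (28) |
| 5 | 30 | 36 (38) | 38 (40) |
| general | $k^2+k$ | $k^2+3k-4$ $(k^2+3k-2)$ | $k^2+3k-2$ $(k^2+3k)$ |

Our own first stage is gated, with $L=2J+1=O(m)$, if the safety check is counted as $n$ single-input gates per patch. The list of a cell consists of the gates of its tile and the safety gates of its patch. Equation (10) gives condition (i) with $\beta_0=1/4$. The proof in Sec. IV A gives (ii) with $\beta_1=1/2$.

By (4) and (9), this stage uses $O(N\lambda B^{-K}m^{-k})$ gates on average. For fixed $\delta>0$ this matches Theorem 3 up to a factor $\rho^{o(1)}$, at every $m$. The trade-off between fan-in and number of gates is therefore sharp.

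## VI. Conclusion and discussion

We have constructed a hierarchical search whose candidates and time-slide background, above a chosen threshold, are those of the flat search for every data set. It replaces the empirical sensitivity check and the scaled background of Ref. [8] by exact statements. For $k\ge3$, its cost in Gaussian noise is lower than that of every threshold screen by a factor of at least $\rho^{2k-4-o(1)}$, although those screens are allowed to lose signals. The gain comes from treating a short block of filter outputs as one table address, which decides many templates together.

The results have three limits. First, the cost bound is asymptotic and its constants are large. At present thresholds, $\rho\approx6$, the parameters used in our proof give no saving, and we do not claim to beat the measured run times of Ref. [12] on present banks. Second, the cost is proved small only in Gaussian noise. Glitches cannot change the output, but they can raise the cost to the order of the flat search. Third, Theorem 3 is not a lower bound for all algorithms. Statistics with very many inputs, such as semicoherent sums [24], are constrained by it only through their fan-in.

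Theorem 2 does not depend on the asymptotics, and can be used with any single-detector screen that has property (a). The natural next step is to test whether small lookup tables can replace the first threshold tier of existing pipelines at realistic thresholds.
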